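\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}

\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\bbV}{\mathbb V}
\newcommand{\sH}{\mathscr H}
\newcommand{\eps}{\varepsilon}
\newcommand{\vth}{\vartheta}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Instability for perturbed Nevo--Thangavelu means]{A short proof of the failure of stability for perturbed Nevo--Thangavelu means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a two-step nilpotent Lie group. Ryu and Seeger found necessary conditions for the $L^p$ boundedness of maximal averages over tilted submanifolds of $G$, in terms of a rank $r$ determined by the tilt and the group law. We give a short, self-contained proof of their theorem. After passing to a quotient of dimension $r+1$, each of its two parts follows from one explicit family of test functions. In the case $r=1$ the original argument relies on the existence of Nikodym sets. We use instead the subsums of the series $\sum_j2^{-j}(x+j)$.
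\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a two-step nilpotent Lie group, written in exponential coordinates as $\fg=\fg_1\oplus\fg_2$. Here $\dim\fg_1=d$, $\dim\fg_2=m$, and $\fg_2$ is a central subspace containing $[\fg,\fg]$. Multiplication takes the form
\[
(X,U)\cdot(Y,V)=(X+Y,\,U+V+\tfrac12[X,Y]),
\]
Lebesgue measure is a Haar measure, and the dilations $(X,U)\mapsto(tX,t^2U)$ are automorphisms. Each $\vth\in\fg_2^*$ determines a linear map $\cJ^\vth:\fg_1\to\fg_1^*$, which sends $X$ to the functional $Y\mapsto\frac12\vth([X,Y])$.

Nevo and Thangavelu \cite{NeT} introduced, on the Heisenberg groups, the maximal operator generated by the dilates of the unit sphere of $\fg_1$. For $d\ge3$ it is bounded on $L^p$ exactly when $p>\frac d{d-1}$. This is due to Narayanan and Thangavelu \cite{NaT} for Heisenberg groups, to M\"uller and Seeger \cite{MS} for M\'etivier groups, and to Ryu and Seeger \cite{RS1} in general. One can tilt the sphere by lifting it to the graph of a linear map $\La:\fg_1\to\fg_2$. Roos, Seeger and Srivastava \cite{RSS} proved that on M\'etivier groups a small tilt leaves the range of $p$ unchanged. Ryu and Seeger \cite{RS2} then discovered that on other groups an arbitrarily small tilt can shrink it. The aim of this note is to simplify the proof of their theorem.

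The theorem concerns an arbitrary $k$-dimensional $C^1$ submanifold $\Sigma$ of $\fg_1$, with surface measure $\sigma$. Let $\chi\in C_c^\infty(\fg_1)$ be nonnegative, and consider the finite measure $d\mu=\chi\,d\sigma$. Its image under $\om\mapsto(t\om,t^2\La\om)$ is denoted by $\mu_t$, so that
\begin{equation}\label{eq:conv}
f*\mu_t(X,U)=\int f\big(X-t\om,\;U-\tfrac t2[X,\om]-t^2\La\om\big)\,d\mu(\om).
\end{equation}
Given $I=[a,b]$ with $0<a<b<\infty$, put
\[
\fM_If=\sup_{t\in I}|f*\mu_t|,\qquad f\in C_c(G).
\]
For $\vth\in\fg_2^*$ let
\[
\bbV_{\La,\vth}=\operatorname{range}(\cJ^\vth)+\R(\vth\circ\La)\subset\fg_1^*.
\]

\medskip
\noindent\textit{Hypothesis $\sH(r)$. For some $\vth\in\fg_2^*$ and some $\om^\circ\in\Sigma$ with $\chi(\om^\circ)\ne0$,}
\begin{itemize}
\item \textit{$\vth\circ\La\neq0$,}
\item \textit{no nonzero element of $\bbV_{\La,\vth}$ annihilates $T_{\om^\circ}\Sigma$,}
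\item \textit{$\bbV_{\La,\vth}$ has dimension $r$.}
\end{itemize}

\begin{thm}[Ryu and Seeger \cite{RS2}]\label{thm:main}
Let $d\ge2$, $\La\ne0$ and $1\le r\le k\le d$. Suppose that $\sH(r)$ is satisfied and that $\fM_I$ has a bounded extension to $L^p(G)$.
\begin{itemize}
\item[(i)] If $r\ge2$, then $p>\frac{r+1}r$.
\item[(ii)] If $r=1$, then $p=\infty$.
\end{itemize}
\end{thm}

\begin{remarks}\hfill

(a) Part (i) is sharp. Ryu \cite{R} has proved the converse when $m=1$, $2\le r\le d-2$, and $\Sigma$ is a smooth convex hypersurface with nonvanishing curvature that surrounds the origin.

(b) The proof of (i) in \cite{RS2} solves an implicit equation depending on the point and on $t$, estimates the surface measure of dyadic shells, and sums over the shells at the endpoint. The proof of (ii) quotes the existence of a Nikodym set \cite{N} with a measurable choice of lines, and adapts their directions to $I$ by pigeonholing and rotation. These steps are not needed below, and no result from the literature is assumed beyond basic calculus and measure theory.

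(c) The geometric ideas come from \cite{RS2}. They are the restriction to the single central direction $\vth$, the choice of $t$ and the location of the singularity in \S\ref{sec:large}, and the observation that for $r=1$ changing $t$ turns a line. The test function in \S\ref{sec:large} is a version of Stein's \cite{St1}.

(d) The use of Perron trees to disprove maximal inequalities is classical; see \cite[Ch.~X]{St2}. The lines in \S\ref{sec:one} are given by an infinite version of Keich's formula \cite{Ke} for the Perron--Schoenberg tree \cite{Sc}. The estimate for their union is the usual one, found also in the constructions of Sawyer \cite{Sa} and Bishop \cite{B}. We keep the whole series because Kakeya's argument on subsums \cite{Ka} then shows that the lines cover a fixed wedge. This takes the place of the Nikodym set.
\end{remarks}

\noindent\textit{Outline.} In \S\ref{sec:red} the problem is transferred to $\R^{r+1}$. Parts (i) and (ii) are proved in \S\ref{sec:large} and \S\ref{sec:one}, respectively.

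\section{Preliminary reductions}\label{sec:red}

\subsection{A quotient of $G$}
Extend $\phi_1=\vth\circ\La$ to a basis $\phi_1,\dots,\phi_r$ of $\bbV_{\La,\vth}$, and let $P=(\phi_1,\dots,\phi_r):\fg_1\to\R^r$. Since $\operatorname{range}(\cJ^\vth)\subset\bbV_{\La,\vth}$, the skew-symmetric form $\vth([X,Y])$ vanishes whenever $PY=0$. Hence
\[
\tfrac12\vth([X,Y])=(PX)^\intercal J\,PY
\]
for a skew-symmetric $r\times r$ matrix $J$. Consider the linear surjection
\[
\pi:G\to\R^r\times\R,\qquad \pi(X,U)=(PX,\vth(U)),
\]
and let $\nu$ be the image of $\mu$ under $P$. For continuous $F\ge0$ on $\R^{r+1}$, formula \eqref{eq:conv} gives $(F\circ\pi)*\mu_t=(A_tF)\circ\pi$, where
\begin{equation}\label{eq:A}
A_tF(x,u)=\int_{\R^r}F\big(x-tw,\;u-t\,x^\intercal Jw-t^2w_1\big)\,d\nu(w).
\end{equation}
We write $MF=\sup_{t\in I}A_tF$.

\subsection{The measure $\nu$}
By $\sH(r)$, the functionals $\phi_1,\dots,\phi_r$ remain linearly independent on $T_{\om^\circ}\Sigma$. By the inverse function theorem they are the first $r$ coordinates of a $C^1$ chart of $\Sigma$ near $\om^\circ$. In this chart $\mu$ has a continuous density which is positive at $\om^\circ$. Integrating out the other $k-r$ coordinates, we find $c>0$ such that $d\nu\ge c\,dw$ near $P\om^\circ$. This neighborhood contains a closed ball $B$, of positive radius, which misses the hyperplane $w_1=0$. After replacing $\vth$ by $-\vth$ if necessary, we have
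\begin{equation}\label{eq:B}
d\nu\ge c\,dw\quad\text{and}\quad w_1>0\quad\text{on }B.
\end{equation}

\subsection{A testing inequality}
Both parts of the theorem will be deduced from the following lemma.

\begin{lem}\label{lem:test}
Suppose that $\fM_I$ is bounded on $L^p(G)$, where $p<\infty$. For every nonempty open set $\cO\subset\R^{r+1}$ there are a ball $Q\subset\R^{r+1}$ and a constant $C$ such that
\begin{equation}\label{eq:test}
\inf_{\cO}MF\le C\|F\|_{L^p(Q)}\quad\text{for all continuous }F\ge0.
\end{equation}
\end{lem}

\begin{proof}
Fix a ball $D\subset\pi^{-1}(\cO)$. For $(X,U)\in D$, $t\in I$ and $\om\in\supp\chi$, the argument of $f$ in \eqref{eq:conv} stays in a bounded set. Choose $\eta\in C_c(G)$ equal to $1$ on that set, and a ball $Q\supset\pi(\supp\eta)$. For $f=\eta\cdot(F\circ\pi)$ we have $\fM_If=(MF)\circ\pi$ on $D$. Therefore
\[
|D|^{1/p}\inf_{\cO}MF\le\|\fM_If\|_p\lesssim\|f\|_p\lesssim\|F\|_{L^p(Q)},
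\]
where the last step is Fubini's theorem along the fibers of $\pi$.
\end{proof}

\section{Unboundedness for $p\le\frac{r+1}r$}\label{sec:large}

Let $2\rho$ be the radius of $B$, and let $B'$ be the concentric open ball of radius $\rho$. The set
\[
\cO=\{(tz,t^2z_1):\ a<t<b,\ z\in B'\}
\]
is nonempty. It is also open, being defined by the conditions $x_1>0$, $a<u/x_1<b$ and $(x_1/u)x\in B'$.

Let $(x,u)=(tz,t^2z_1)\in\cO$. Because $z^\intercal Jz=0$, the argument of $F$ in \eqref{eq:A}, for this $t$, equals
\[
\big(t(z-w),\;t^2(z_1-w_1)+t^2z^\intercal J(z-w)\big).
\]
Its length is at most $C_1|z-w|$, with $C_1$ depending only on $b$, $B$ and $J$. Take
\[
F_\delta(y)=(\delta+|y|)^{-r},\qquad y\in\R^{r+1},
\]
with $\delta>0$ small. By \eqref{eq:B},
\[
MF_\delta(x,u)\ge c\int_{|w-z|\le\rho}\frac{dw}{(\delta+C_1|w-z|)^r}\gtrsim\log\tfrac1\delta,
\]
uniformly on $\cO$. For $p\le\frac{r+1}r$ and any fixed ball $Q\subset\R^{r+1}$, H\"older's inequality gives
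\[
\|F_\delta\|_{L^p(Q)}\lesssim\Big(\int_Q\frac{dy}{(\delta+|y|)^{r+1}}\Big)^{\frac r{r+1}}\lesssim\big(\log\tfrac1\delta\big)^{\frac r{r+1}}.
\]
Thus \eqref{eq:test} fails as $\delta\to0$, which proves part (i). \qed

\section{Unboundedness for $p<\infty$ in the case $r=1$}\label{sec:one}

Now $J=0$, since it is a skew-symmetric $1\times1$ matrix, and $B=[s,s']$ with $0<s<s'$. The operator
\[
A_tF(x,u)=\int F(x-tw,\,u-t^2w)\,d\nu(w)
\]
integrates $F$ along the line of slope $t$ through $(x,u)$. We shall construct lines which cover a wedge in the right half-plane and have a thin union in the left half-plane. Let $\eps=(\eps_j)_{j\ge1}$ range over all sequences of zeros and ones.

\begin{lem}\label{lem:sums}
For $x\in\R$ let $S(x)$ be the set of all sums $\sum_{j\ge1}\eps_j2^{-j}(x+j)$.
\begin{itemize}
\item[(a)] If $x\ge0$, then $S(x)\supset[0,x+2]$.
\item[(b)] If $x\le0$, then $S(x)$ has Lebesgue measure at most $2$.
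\end{itemize}
\end{lem}

\begin{proof}
The terms and the tails of the series are
\[
c_n=2^{-n}(x+n),\qquad R_n=\sum_{j>n}c_j=2^{-n}(x+n+2).
\]

(a) Since $0\le c_n\le R_n$, we have $[0,R_{n-1}]=[0,R_n]\cup(c_n+[0,R_n])$ for $n\ge1$. Given $v\in[0,R_0]=[0,x+2]$, we can therefore choose $\eps_1,\eps_2,\dots$ in turn so that $v-\sum_{j\le n}\eps_jc_j\in[0,R_n]$ for every $n$. As $R_n\to0$, it follows that $v\in S(x)$.

(b) Let $n\ge0$ be the integer with $-1<x+n\le0$. Then $c_j>0$ for $j>n$, so each choice of $\eps_1,\dots,\eps_n$ confines the sum to an interval of length $R_n$. Hence $|S(x)|\le2^nR_n=x+n+2\le2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(ii)]
Let $p<\infty$, $h=b-a$ and $\delta>0$. Consider the graphs of the affine functions
\[
\ell_\eps(x)=ax+\sum_{j\ge1}\eps_j2^{-j}(hx+j\delta).
\]
Their slopes lie in $I$, and for fixed $x$ the values $\ell_\eps(x)$ form the set $ax+\delta S(hx/\delta)$. Put
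\[
E_\delta=\{(y,\ell_\eps(y)):\ -bs'\le y\le0,\ \eps\in\{0,1\}^{\mathbb N}\}.
\]
This set is compact, as a continuous image of $[-bs',0]\times\{0,1\}^{\mathbb N}$. By Lemma \ref{lem:sums}(b) and Fubini's theorem, $|E_\delta|\le2bs'\delta$. Hence there is a continuous $F_\delta\ge0$ with
\[
F_\delta=1\ \text{ on }E_\delta,\qquad\|F_\delta\|_p^p\le3bs'\delta;
\]
for instance $F_\delta=(1-N\operatorname{dist}(\cdot,E_\delta))_+$ with $N$ large.

The open triangle
\[
\cO=\{(x,u):\ 0<x<as,\ ax<u<bx\}
\]
does not depend on $\delta$. If $(x,u)\in\cO$, then $u=\ell_\eps(x)$ for some $\eps$, by Lemma \ref{lem:sums}(a). Let $t\in I$ be the slope of $\ell_\eps$. For $w\in B$ we have
\[
-bs'\le x-tw\le0\quad\text{and}\quad\ell_\eps(x-tw)=u-t^2w,
\]
so that $(x-tw,u-t^2w)\in E_\delta$. Consequently $MF_\delta\ge\nu(B)>0$ on $\cO$, while $\|F_\delta\|_p\to0$ as $\delta\to0$. Thus \eqref{eq:test} fails, and $\fM_I$ is not bounded on $L^p(G)$.
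\end{proof}

\begin{remark}
This section uses \eqref{eq:B} only through the fact that $\nu(B)>0$ for some compact interval $B\subset(0,\infty)$. So if $\cJ^\vth=0$, the conclusion holds for every compactly supported finite positive Borel measure $\mu$ that is not concentrated on $\ker(\vth\circ\La)$; compare \cite[Proposition 4.1]{RS2}.
\end{remark}

\end{document}
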